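\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gc}{\widehat{\Gamma}^{corr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of Exact Recovery\\ for Corrected Semidefinite Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

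\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Royer's exact recovery theorem for the corrected semidefinite relaxation of $K$-means. It rests on one matrix identity and one deviation inequality for bilinear forms. One term of the printed theorem has to be repaired: the statement is false for very unbalanced groups of positive radius. We prove that, under the printed separation condition, the estimator succeeds with high probability when splitting a group gains less than merging two groups costs, and fails when it gains more, up to a factor arbitrarily close to one. This gives the theorem exactly as printed for all mixture models and for all groups of comparable sizes. The same argument covers an unknown number of groups.
\end{abstract}

\section{Introduction}

In point clustering, one observes $X_1,\dots,X_n\in\R^p$ and looks for a hidden partition of the indices into $K$ groups. The $K$-means criterion is hard to optimize, and in high dimension it is biased when the observations have unequal variances. Peng \& Wei \cite{pengwei} address the first difficulty with a semidefinite relaxation. Bunea \textit{et al.} \cite{pecok} address the second, for variable clustering, by correcting the diagonal of the objective. Royer \cite{royer} carries this correction over to point clustering and states an exact recovery theorem for anisotropic subgaussian observations, whose means and variances may vary inside a group.

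Other analyses of the relaxation concern different or narrower settings. Awasthi \textit{et al.} \cite{awasthi}, Iguchi \textit{et al.} \cite{iguchi} and Li \textit{et al.} \cite{li} construct dual certificates for the uncorrected program. With finer certificates, X.~Chen \& Yang \cite{cutoff} and J.~Chen \& Yang \cite{sharp} reach sharp constants for isotropic Gaussian mixtures. Giraud \& Verzelen \cite{gv} recover Royer's rate from an exponential bound on the misclassification error after rounding, for mixtures whose whitened noise has independent coordinates. We know of no proof in the generality of \cite{royer} besides the original one.

In this work we give a much shorter proof, for the same model and the same estimator. We do not prove the printed statement word for word, because its term $\delta^2\sqrt n$, where $\delta$ is the radius of the groups, is incorrect (Proposition~\ref{prop:counter}). We identify the quantity that must take its place, prove the theorem with every other term unchanged, and show that the new requirement is necessary (Theorem~\ref{thm:main}). Apart from Chernoff's bound, the only result we quote is the usual net bound for the sphere.

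\medskip\noindent
\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and set $0/0:=0$. The letter $C$ stands for an absolute constant that may change from line to line, and $u\lesssim v$ means $u\le Cv$. The entrywise $l_q$, Frobenius, nuclear and operator norms are $|\cdot|_q$, $|\cdot|_F$, $|\cdot|_*$ and $|\cdot|_{op}$; for vectors, $|\cdot|=|\cdot|_2$. The semidefinite order is $\preccurlyeq$, and $e_1,\dots,e_n$ is the canonical basis of $\R^n$.

\section{Probabilistic model for point clustering}

We recall the model of \cite{royer}. Write $X_a=\nu_a+E_a$ with $\nu_a=\E X_a$.

\begin{definition}
Let $\cG=\{G_1,\dots,G_K\}$ be a partition of $[n]$ with $K>1$, let $\bmu=(\mu_1,\dots,\mu_K)\in(\R^p)^K$ and $\delta\ge0$. The sample is $(\cG,\bmu,\delta)$-clustered if $|\nu_a-\mu_k|\le\delta$ whenever $a\in G_k$. We set $\Delta_{kl}:=|\mu_k-\mu_l|$ and $\Delta:=\min_{k<l}\Delta_{kl}$.
\end{definition}

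\begin{hyp}\label{hyp}
The observations are independent and $(\cG,\bmu,\delta)$-clustered with $\Delta>4\delta$, and there are matrices $\Sigma_1,\dots,\Sigma_n$ such that
\begin{equation}\label{subg}
\E e^{\langle v,E_a\rangle}\le e^{v^T\Sigma_av/2}\qquad\text{for all } v\in\R^p,\ a\in[n].
\end{equation}
\end{hyp}

\noindent
The noise is measured by
\[
\sigma^2:=\max_a|\Sigma_a|_{op},\qquad \cV^2:=\max_a|\Sigma_a|_F,\qquad \gamma^2:=\max_a|\Sigma_a|_*.
\]
Passing to symmetric parts increases none of these, so we take $\Sigma_a$ symmetric; Jensen's inequality then gives $\Sigma_a\succcurlyeq0$. We write $a\sim b$ when $a$ and $b$ lie in the same group, and we let $n_k:=|G_k|$, $m:=\min_kn_k$, $M:=\max_kn_k$ and $\bar\nu_k:=n_k^{-1}\sum_{a\in G_k}\nu_a$.

\section{Exact recovery of the partition}

The partition is encoded by the orthogonal projection $B^*:=\sum_kn_k^{-1}1_{G_k}1_{G_k}^T$. It belongs to
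\[
\cC_K:=\{B\in\R_+^{n\times n}: B^T=B,\ B\succcurlyeq0,\ B1_n=1_n,\ \tr B=K\}.
\]
Let $\widehat\Lambda:=(\langle X_a,X_b\rangle)_{a,b}$ and $\Lambda:=(\langle\nu_a,\nu_b\rangle)_{a,b}$. For $a\ne b$ put
\[
V(a,b):=\max_{c,d\in[n]\setminus\{a,b\}}\Big|\Big\langle X_a-X_b,\frac{X_c-X_d}{|X_c-X_d|}\Big\rangle\Big|.
\]
Given $a$, let $b_1,b_2\in[n]\setminus\{a\}$ be the two indices with the smallest values of $V(a,\cdot)$, ties being broken arbitrarily. The correction $\Gc$ is the diagonal matrix with entries $\langle X_a-X_{b_1},X_a-X_{b_2}\rangle$, and the estimator is
\begin{equation}\label{sdp}
\widehat B^{corr}:=\argmax_{B\in\cC_K}\,\langle\widehat\Lambda-\Gc,B\rangle.
\end{equation}
Let us abbreviate the part of the rate that involves the noise as
\[
R:=\sigma^2(n+m\log n)+\cV^2\sqrt{n+m\log n}+\gamma\big(\sigma\sqrt{\log n}+\delta\big).
\]
Theorem 1 of \cite{royer} asserts that, for some absolute constants $c_1,c_2$, if $m>2$ and
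\begin{equation}\label{printed}
m\Delta^2\ge c_2\big(R+\delta^2m+\delta^2\sqrt n\big),
\end{equation}
then $\widehat B^{corr}=B^*$ with probability larger than $1-c_1/n$. This cannot hold without a further restriction.

\begin{proposition}\label{prop:counter}
For every $c_2>0$ there are models with arbitrarily large $n$ that satisfy Hypothesis~\ref{hyp}, $m>2$ and \eqref{printed}, and in which, almost surely, $B^*$ is not a maximizer in \eqref{sdp}.
\end{proposition}

\noindent
The term $\delta^2\sqrt n$ comes from the bound $|W_1|_{op}\le\delta^2\sqrt n$, used in \cite{royer} for the Gram matrix $W_1$ of the offsets $\nu_a-\mu_k$, $a\in G_k$. That norm can be as large as $\delta^2n$. In our example, the program prefers to split a large group and merge two small ones. We therefore introduce the \emph{splitting gain} and the \emph{merging cost}
\[
\omega:=\max_k\Big|\sum_{a\in G_k}(\nu_a-\bar\nu_k)(\nu_a-\bar\nu_k)^T\Big|_{op},
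\qquad
\Theta:=\min_{k<l}\frac{\Delta_{kl}^2}{1/n_k+1/n_l}.
\]
Centering at $\mu_k$ instead of $\bar\nu_k$ can only increase the matrix in the first formula, so
\begin{equation}\label{easy}
\omega\le\min\big(\delta^2M,\ |W_1|_{op}\big),\qquad \Theta\ge m\Delta^2/2.
\end{equation}
Here is the main result. Its separation condition is implied by \eqref{printed}.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp} and $m>2$, and let $\alpha>1$. There is a constant $c_2$, depending only on $\alpha$, such that if
\begin{equation}\label{sep}
m\Delta^2\ge c_2\big(R+\delta^2m\big),
\end{equation}
then the following holds with probability larger than $1-11/n$.
\begin{itemize}
\item[(i)] If $\omega\le\Theta/\alpha$, then $B^*$ is the unique maximizer in \eqref{sdp}. Thus $\widehat B^{corr}=B^*$ and $\cG$ is recovered exactly.
\item[(ii)] If $\omega\ge\alpha\Theta$, then $B^*$ is not a maximizer in \eqref{sdp}.
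\end{itemize}
\end{theorem}

\noindent
Taking $\alpha=2$ and using \eqref{easy}, we get the theorem back in its original form.

\begin{corollary}\label{cor}
Theorem 1 of \cite{royer} is true when $\delta^2\sqrt n$ is replaced in \eqref{printed} by $\omega$, or by $\delta^2M$. It is true as printed in each of the following cases: $\delta\lesssim\sigma$; $M\lesssim m+\sqrt n$; $|W_1|_{op}\lesssim\delta^2\sqrt n$.
\end{corollary}

\noindent
\textbf{Optimality.} The first case of the corollary contains all mixture models, for which $\delta=0$. The second contains groups of equal size, which is where \cite{royer} discusses minimax rates and effective dimension. The third contains every model in which the bound on $W_1$ used there is valid. More generally, part (ii) shows that we prove the printed conclusion wherever it is true, except in the window $1/\alpha<\omega/\Theta<\alpha$, which can be made as narrow as we wish. For the uncorrected program on deterministic data, an obstruction of this kind was found by Li \textit{et al.} \cite[Theorem 3.3]{li}.

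\medskip\noindent
\textbf{What makes the proof short.} The proof in \cite{royer} splits the objective into a signal and five error matrices, and bounds the correction through four further error terms. It uses nine lemmas, and relies on the Hanson--Wright inequality and on two deterministic results of \cite{pecok}. We replace this by three observations.

First, $I-B$ is a graph Laplacian for every feasible $B$. This gives an exact two-term formula for $B^*-B$ (Lemma~\ref{lem:id}), from which we read off the gap in the objective, the effect of the trace constraint, and uniqueness. No dual variables have to be constructed.

Second, we compare $\Gc_{aa}$ with the realized value $|E_a|^2$, and not with its expectation. Once these values are removed, the Gram matrix is affine in each $E_a$ separately, and \eqref{subg} then says directly that Gaussian noise is the worst case (Lemma~\ref{lem:dev}). This also closes a second gap in \cite{royer}, where the Hanson--Wright inequality is applied to $|E_a|^2$. That inequality does not follow from \eqref{subg}: if $E_a$ is a standard Gaussian vector multiplied by an independent fair $\{0,1\}$ variable, then \eqref{subg} holds with $\Sigma_a=I_p$, but $|E_a|^2$ fluctuates at order $p$ and not $\sqrt p$.

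Third, we run the net argument in a norm adapted to $\Lambda$ (Lemma~\ref{lem:unif}). The resulting single estimate absorbs the cross terms between means and noise, both in the spectral bound and in the analysis of the correction.

\medskip\noindent
\textbf{Earlier ideas used here.} Separating the range of $B^*$ from its complement, and paying for the latter with a trace, is done in \cite{pecok}. Lemma~\ref{lem:id} can also be read as a primal counterpart of the certificates of \cite{awasthi,iguchi,li}. The choice of the test pair $(c,d)$ in Proposition~\ref{prop:gamma} comes from \cite{pecok,royer}. The benefit of deleting the diagonal of a Gram matrix is well known \cite{ndaoud,afw}. The quadratic part of Lemma~\ref{lem:dev} is an off-diagonal Hanson--Wright bound of the type proved in \cite{hilbert}; we derive it by the Gaussian replacement that Ziemann \cite{ziemann} uses for scalar variables. The bound on $|E_a|$ follows Hsu, Kakade \& Zhang \cite{hkz}.

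\section{Adaptation to an unknown number of groups}

When $K$ is unknown, \cite{royer} optimizes over $\cC:=\bigcup_{j\ge1}\cC_j$ and penalizes the trace:
\[
\widetilde B^{corr}:=\argmax_{B\in\cC}\,\langle\widehat\Lambda-\Gc,B\rangle-\widehat\kappa\tr B.
\]
The inequality that proves Theorem~\ref{thm:main} also gives Theorem 2 of \cite{royer}, again with $\omega$ in place of $\delta^2\sqrt n$.

\begin{theorem}\label{thm:adapt}
There are absolute constants $c_2,c_3$ with the following property. If Hypothesis~\ref{hyp} and \eqref{sep} hold, $m>2$, and
\[
c_3\Big(\sigma^2n+\cV^2\sqrt n+\gamma\big(\sigma\sqrt{\log n}+\delta\big)+\delta^2+\omega\Big)<\widehat\kappa\le\Theta/2,
\]
then $\widetilde B^{corr}=B^*$ with probability larger than $1-11/n$.
\end{theorem}

\noindent
By \eqref{easy}, the upper bound holds as soon as $\widehat\kappa\le m\Delta^2/4$.

\section{Conclusion}

The corrected Gram matrix approximates the Gram matrix of the means in the semidefinite order. Together with one contrast for each pair of points in different groups, this approximation decides whether the relaxation is exact. All the noise terms in Royer's rate are valid under \eqref{subg} alone. Under \eqref{sep}, the one remaining obstacle to recovery is deterministic, and it is measured by the ratio $\omega/\Theta$.

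\appendix
\section*{Appendix}

\section{Intermediate results}

\subsection{An identity for feasible matrices}

Let $Q:=I-B^*$ and $f_{ab}:=e_a-e_b$. For $a\in G_k$ and $b\in G_l$ with $k\ne l$, set
\[
x_{ab}:=B^*f_{ab}=\frac{1_{G_k}}{n_k}-\frac{1_{G_l}}{n_l},\qquad y_{ab}:=2f_{ab}-x_{ab}.
\]
Sums over $a\not\sim b$ run over ordered pairs. To each $B\in\cC$ we attach the nonnegative numbers
\[
s:=\frac12\sum_{a\not\sim b}B_{ab}|x_{ab}|^2,\qquad q:=\tr(QBQ)=\langle Q,B\rangle.
\]

\begin{lemma}\label{lem:id}
For every $B\in\cC$ and every symmetric matrix $A$,
\begin{equation}\label{id}
\langle A,B^*-B\rangle=\frac12\sum_{a\not\sim b}B_{ab}\,x_{ab}^TAy_{ab}-\langle A,QBQ\rangle.
\end{equation}
Moreover $K-\tr B=s-q$, and $s=q=0$ only if $B=B^*$.
\end{lemma}

\subsection{Concentration of the Gram matrix}

For $x\in\R^n$ let $\nu(x):=\sum_ax_a\nu_a$, so that $x^T\Lambda y=\langle\nu(x),\nu(y)\rangle$. Define
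\[
W:=\widehat\Lambda-\Lambda-\diag\big(|E_a|^2\big)_{a\in[n]},\qquad h(t):=\sigma^2t+\cV^2\sqrt t.
\]

\begin{lemma}\label{lem:dev}
For fixed $x,y\in\R^n$ and $t>0$, with probability at least $1-4e^{-t}$,
\[
|x^TWy|\le\sigma\sqrt{2t}\,\big(|x|\,|\nu(y)|+|y|\,|\nu(x)|\big)+5h(t)\,|x|\,|y|.
\]
\end{lemma}

\noindent
From now on $\eps\in(0,1/2]$ is a parameter, on which the constants $C$ do not depend. Let
\[
\eta:=\sigma\sqrt{\log n}+\delta,\qquad
\lambda:=\frac{54}{\eps}\big(h(n)+\gamma\eta+\delta^2\big),\qquad
\|x\|^2:=\eps|\nu(x)|^2+\lambda|x|^2.
\]

\begin{lemma}\label{lem:unif}
With probability larger than $1-7/n$,
\begin{gather}
|x^TWy|\le\|x\|\,\|y\|\quad\text{for all }x,y\in\R^n,\label{unif}\\
V(a,b)\lesssim\eta\quad\text{for all distinct }a\sim b,\qquad\quad |E_a|\lesssim\gamma+\eta\quad\text{for all }a.\label{small}
\end{gather}
\end{lemma}

\subsection{On the correction}

\begin{proposition}\label{prop:gamma}
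If $m>2$ and \eqref{unif} and \eqref{small} hold, then $\big|\Gc_{aa}-|E_a|^2\big|\lesssim\lambda$ for all $a\in[n]$.
\end{proposition}

\section{Main proofs}

\subsection{Proof of Theorem \ref{thm:main}(i): exact recovery}

We take $\eps$ small enough in terms of $\alpha$, and $c_2:=\eps^{-2}$. Then \eqref{sep} and \eqref{easy} give
\begin{equation}\label{budget}
\delta\le\eps\Delta,\qquad \sigma\sqrt{\log n}\le\eps\Delta,\qquad \frac{h(\log n)}{\sqrt m}\le\eps^2\Delta^2,\qquad \lambda\lesssim\eps m\Delta^2\lesssim\eps\Theta.
\end{equation}
We work on the event of Lemma~\ref{lem:unif}, intersected with the events of Lemma~\ref{lem:dev} for $t=3\log n$ and the pairs $(x_{ab},y_{ab})$, of which there are fewer than $n^2$. This event has probability larger than $1-11/n$. By Proposition~\ref{prop:gamma},
\[
A:=\widehat\Lambda-\Gc=\Lambda+W+D,\qquad\text{with $D$ diagonal and }|D|_\infty\lesssim\lambda.
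\]
Hence \eqref{unif} yields
\begin{equation}\label{sandwich}
(1-\eps)\Lambda-C\lambda I\preccurlyeq A\preccurlyeq(1+\eps)\Lambda+C\lambda I.
\end{equation}
Let $B\in\cC$. We bound the two terms of \eqref{id}.

\medskip\noindent
\underline{First term.} Let $a\in G_k$, $b\in G_l$ with $k\neq l$, and write $x=x_{ab}$, $y=y_{ab}$. We have $|x|^2\le2/m$, $|x|_\infty\le1/m$ and $|y|\le|y|_1\le6$. Both $\nu(x)=\bar\nu_k-\bar\nu_l$ and $\nu(y)=2(\nu_a-\nu_b)-\nu(x)$ are within $6\delta$ of $\mu_k-\mu_l$. Therefore
\[
|x^T\Lambda y-\Delta_{kl}^2|\lesssim\delta\Delta_{kl},\qquad
|x^TWy|\lesssim\sigma\sqrt{\log n}\,\Delta_{kl}+\frac{h(\log n)}{\sqrt m},\qquad
|x^TDy|\lesssim\frac\lambda m.
\]
By \eqref{budget}, each right-hand side is at most $C\eps\Delta_{kl}^2$, so
\begin{equation}\label{first}
x_{ab}^TAy_{ab}\ge(1-C\eps)\Delta_{kl}^2.
\end{equation}

\noindent
\underline{Second term.} The matrix $Q\Lambda Q$ is the Gram matrix of the centered means $\nu_a-\bar\nu_k$, $a\in G_k$, so its entries are at most $4\delta^2$. Each of its $K$ diagonal blocks annihilates constant vectors and has norm at most $\omega$, so its block-diagonal part is $\preccurlyeq\omega Q$. Since $B$ is both positive semidefinite and entrywise nonnegative, \eqref{sandwich} gives
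\begin{equation}\label{second}
\langle A,QBQ\rangle\le(1+\eps)\langle Q\Lambda Q,B\rangle+C\lambda q
\le\big((1+\eps)\omega+C\lambda\big)q+6\delta^2\sum_{a\not\sim b}B_{ab}.
\end{equation}

\noindent
\underline{Conclusion.} Insert \eqref{first} and \eqref{second} in \eqref{id}. As $\delta^2\le\eps\Delta_{kl}^2$, the last sum in \eqref{second} only changes the constant in \eqref{first}. By definition $\Delta_{kl}^2\ge\Theta|x_{ab}|^2$, so for small $\eps$ and all $B\in\cC$,
\begin{equation}\label{master}
\langle A,B^*-B\rangle\ge(1-C\eps)\,\Theta\,s-\big((1+\eps)\omega+C\lambda\big)q.
\end{equation}
If $B\in\cC_K\setminus\{B^*\}$, then $s=q>0$ by Lemma~\ref{lem:id}. Since $\lambda\lesssim\eps\Theta$ and $\omega\le\Theta/\alpha$, the right-hand side is at least $(1-1/\alpha-C\eps)\Theta s$, which is positive for small $\eps$. \qed

\subsection{Proof of Lemma \ref{lem:id}: the identity}

As $B$ is symmetric with unit row sums, $I-B=\frac12\sum_{a,b}B_{ab}f_{ab}f_{ab}^T$. Also $(I-B)-Q(I-B)Q=B^*-B+QBQ$, and $Qf_{ab}=f_{ab}$ when $a\sim b$. Thus
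\[
B^*-B=\frac12\sum_{a\not\sim b}B_{ab}\big(f_{ab}f_{ab}^T-Qf_{ab}f_{ab}^TQ\big)-QBQ.
\]
Take the scalar product with $A$. For $f=f_{ab}$ we have
\[
f^TAf-(Qf)^TA(Qf)=(f-Qf)^TA(f+Qf)=x_{ab}^TAy_{ab},
\]
which proves \eqref{id}. Since $x_{ab}^Ty_{ab}=|x_{ab}|^2$, the choice $A=I$ gives $K-\tr B=s-q$. Finally, $s=0$ forces $B_{ab}=0$ for all $a\not\sim b$, and $q=0$ forces the positive semidefinite matrix $QBQ$ to vanish. The formula for $B^*-B$ then gives $B=B^*$. \qed

\subsection{Proof of Proposition \ref{prop:gamma}: the correction}

By \eqref{unif} and $\eps\le1/2$, for any indices $a,b,c,d$,
\begin{equation}\label{four}
|f_{ab}^TWf_{cd}|\le\tfrac14\big(|\nu_a-\nu_b|^2+|\nu_c-\nu_d|^2\big)+2\lambda.
\end{equation}
Fix $a$. As $a,b_1,b_2$ are distinct,
\[
\Gc_{aa}=f_{ab_1}^T\widehat\Lambda f_{ab_2}=|E_a|^2+\langle\nu_a-\nu_{b_1},\nu_a-\nu_{b_2}\rangle+f_{ab_1}^TWf_{ab_2}.
\]
So it suffices to show that $u:=\nu_a-\nu_b$ satisfies $|u|^2\lesssim\lambda$ for $b\in\{b_1,b_2\}$.

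If $b\sim a$, then $|u|^2\le4\delta^2\le\lambda$. Otherwise choose $c\sim a$ and $d\sim b$ outside $\{a,b\}$, and let $v:=\nu_c-\nu_d$. Then $|u-v|\le4\delta$, that is, $\langle u,v\rangle\ge\frac12(|u|^2+|v|^2)-8\delta^2$. The vectors $f_{ab}$ and $f_{cd}$ have disjoint supports, so \eqref{four} gives
\[
\langle X_a-X_b,X_c-X_d\rangle=\langle u,v\rangle+f_{ab}^TWf_{cd}\ge\tfrac14\big(|u|^2+|v|^2\big)-8\delta^2-2\lambda.
\]
On the other hand, the group of $a$ contains two other indices, so \eqref{small} and the choice of $b_1,b_2$ give $V(a,b)\lesssim\eta$. Hence
\[
\langle X_a-X_b,X_c-X_d\rangle\le V(a,b)\big(|v|+|E_c|+|E_d|\big)\le\tfrac14|v|^2+C\eta(\gamma+\eta).
\]
Comparing the two bounds, $|u|^2\lesssim\lambda+\delta^2+\gamma\eta+\eta^2\lesssim\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:adapt}: unknown number of groups}

Fix $\eps$ to be an absolute constant such that $C\eps<1/2$ in \eqref{master}; that inequality was obtained without any assumption on $\omega$. By Lemma~\ref{lem:id}, $\tr B-K=q-s$. So the penalized objective at $B^*$ exceeds its value at $B\in\cC$ by at least
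\[
\big((1-C\eps)\Theta-\widehat\kappa\big)s+\big(\widehat\kappa-(1+\eps)\omega-C\lambda\big)q.
\]
Both coefficients are positive if $c_3$ is large enough, and $(s,q)\ne(0,0)$ unless $B=B^*$. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii): necessity}

We stay on the same event as in part (i). Let $z$ be a unit eigenvector, with eigenvalue $\omega>0$, of a diagonal block of $Q\Lambda Q$, extended by zeros. Then $Qz=z$ and $z^T\Lambda z=\omega$. Let $k,l$ attain the minimum defining $\Theta$, and let $w:=x_{ab}/|x_{ab}|$ for some $a\in G_k$, $b\in G_l$. Then $B^*w=w$, and $w^T\Lambda w\le(1+2\eps)^2\Theta$ by \eqref{budget}.

For small $\tau>0$, the matrix $B:=B^*+\tau(zz^T-ww^T)$ belongs to $\cC_K$. Indeed, its trace is $K$, it is positive semidefinite because $ww^T\preccurlyeq B^*$, and its rows sum to one because $z$ and $w$ are orthogonal to $1_n$. Its entries are nonnegative because $B^*_{cd}>0$ when $c\sim d$, while $z_cz_d=0$ and $w_cw_d\le0$ when $c\not\sim d$. By \eqref{sandwich} and \eqref{budget},
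\[
\langle A,B-B^*\rangle=\tau\big(z^TAz-w^TAw\big)\ge\tau\big((1-\eps)\omega-(1+C\eps)\Theta\big),
\]
which is positive when $\omega\ge\alpha\Theta$ and $\eps$ is small. \qed

\subsection{Proof of Proposition \ref{prop:counter}: the counterexample}

Take $p=1$, $K=3$ and $\Sigma_a=0$, so that $X_a=\nu_a$. Let $M$ be a large even integer, $\delta=1$, $\Delta=\sqrt{M/3}$ and $\bmu=(0,\Delta,2\Delta)$. The group $G_1$ has three points at $0$, and $G_2$ has three points at $\Delta$. The group $G_3$ has $M/2$ points at $2\Delta-1$ and $M/2$ points at $2\Delta+1$. Condition \eqref{printed} reads $M\ge c_2(3+\sqrt{M+6})$. It holds for large $M$, and so does $\Delta>4\delta$.

Here $V(a,b)=|X_a-X_b|$ and every point has two exact copies, so $\Gc=0$. If $B$ is the matrix of a partition, $\langle\widehat\Lambda,B\rangle$ equals $\sum_aX_a^2$ minus the within-group sum of squares. That sum is $M$ for $\cG$. It is $3\Delta^2/2=M/2$ for the partition that merges $G_1$ with $G_2$ and separates the two halves of $G_3$. The matrix of this partition lies in $\cC_3$ and has a strictly larger objective than $B^*$. \qed

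\medskip\noindent
The absence of noise is not essential. Add independent $N(0,\sigma^2)$ errors and let $\sigma\to0$ with $M$ large and fixed. Then $\widehat\Lambda-\Gc\to\Lambda$ in probability, so the probability of failure tends to one.

\section{Subgaussian controls}

If $\sigma=0$, then all $E_a$ vanish almost surely and Lemmas~\ref{lem:dev} and \ref{lem:unif} are immediate. We assume $\sigma>0$. By \eqref{subg}, independence and Chernoff's bound, for fixed $v_1,\dots,v_n\in\R^p$,
\begin{equation}\label{lin}
\mathbb P\Big[\Big|\sum_a\langle v_a,E_a\rangle\Big|>\sigma\Big(2t\sum_a|v_a|^2\Big)^{1/2}\Big]\le2e^{-t}.
\end{equation}
For a standard Gaussian vector $g$ and a square matrix $N$ with $|N|_{op}\le1/4$,
\begin{equation}\label{gauss}
\E e^{g^TNg}\le e^{\tr N+2|N|_F^2}.
\end{equation}
To see this, replace $N$ by its symmetric part, diagonalize, and use $(1-2\theta)^{-1/2}\le e^{\theta+2\theta^2}$ for $|\theta|\le1/4$.

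\subsection{Proof of Lemma \ref{lem:dev}: one bilinear form}

By homogeneity, assume $|x|=|y|=1$. With $T_{ab}:=x_ay_b\mathbf 1_{a\ne b}$, we have
\[
x^TWy=\sum_a\big\langle x_a\nu(y)+y_a\nu(x),E_a\big\rangle+H,\qquad H:=\sum_{a,b}T_{ab}\langle E_a,E_b\rangle.
\]
By \eqref{lin}, the first sum is at most $\sigma\sqrt{2t}\,(|\nu(x)|+|\nu(y)|)$ in absolute value, with probability at least $1-2e^{-t}$.

Since $T$ has zero diagonal, $H$ is an affine function of each $E_a$ when the others are fixed. So by \eqref{subg}, for any $\theta\in\R$, replacing $E_a$ by $\Sigma_a^{1/2}g_a$, with $g_a$ an independent standard Gaussian vector, can only increase $\E e^{\theta H}$. Doing this for $a=1,\dots,n$ in turn gives
\[
\E e^{\theta H}\le\E e^{\theta g^TNg},\qquad N:=S(T\otimes I_p)S,\quad S:=\diag\big(\Sigma_1^{1/2},\dots,\Sigma_n^{1/2}\big).
\]
We have $\tr N=0$. As $|T|_{op}\le|T|_F\le1$, we also have $|N|_{op}\le\sigma^2$ and $|N|_F^2=\sum_{a,b}T_{ab}^2\tr(\Sigma_a\Sigma_b)\le\cV^4$. For $\theta=\pm t/(4h(t))$, \eqref{gauss} therefore gives $\E e^{\theta H}\le e^{t/8}$. By Markov's inequality, $\mathbb P[|H|>5h(t)]\le2e^{t/8-5t/4}\le2e^{-t}$. \qed

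\subsection{Proof of Lemma \ref{lem:unif}: uniform bounds}

Every $n$-dimensional Euclidean space contains a set $\mathcal N$ of at most $9^n$ unit vectors such that every symmetric bilinear form $\phi$ has norm at most $2\max_{x\in\mathcal N}|\phi(x,x)|$ \cite[Lemmas 5.2 and 5.4]{vershynin}. Choose such a set for the deterministic Euclidean norm $\|\cdot\|$. By Lemma~\ref{lem:dev} with $t=3n$, outside an event of probability at most $4\cdot9^ne^{-3n}<4/n$, every $x\in\mathcal N$ satisfies
\[
|x^TWx|\le2\sigma\sqrt{6n}\,|x|\,|\nu(x)|+15h(n)|x|^2\le\frac\eps2|\nu(x)|^2+\frac{27}\eps h(n)|x|^2\le\frac12\|x\|^2.
\]
This proves \eqref{unif}.

Let $a\sim b$ be distinct and $c,d\notin\{a,b\}$. The vector $Z:=(X_c-X_d)/|X_c-X_d|$ has norm at most one and is independent of $(E_a,E_b)$. Apply \eqref{lin} conditionally on $Z$, with $t=5\log n$. With probability at least $1-2/n$, we get $|\langle X_a-X_b,Z\rangle|\le2\delta+2\sigma\sqrt{5\log n}$ for all such $a,b,c,d$. This is the first half of \eqref{small}.

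Finally, let $g$ be a standard Gaussian vector independent of $E_a$. By \eqref{subg}, \eqref{gauss} and $|\Sigma_a|_F^2\le\sigma^2\gamma^2$,
\[
\E e^{|E_a|^2/(4\sigma^2)}=\E e^{\langle g,E_a\rangle/(\sqrt2\sigma)}\le\E e^{g^T\Sigma_ag/(4\sigma^2)}\le e^{\gamma^2/(2\sigma^2)}.
\]
By Markov's inequality, $|E_a|^2\le2\gamma^2+8\sigma^2\log n$ for all $a$, with probability at least $1-1/n$. \qed

\end{document}
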